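\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Domination of nonlinear semigroups\\ beyond local perturbations and regular Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all order preserving gradient flows which are dominated by the semigroup of a local, quasilinear Dirichlet form $\E$. Their energies are the perturbations of $\E$ by a lower semicontinuous, submodular, bi-monotone functional on $L^1(\mu)$, where $\mu$ is a single measure of finite energy. The perturbation is an integral exactly when the energy is local. In contrast to the linear theory, this locality is not automatic. Neither symmetry nor regularity of $\E$ is needed, and a lattice identity assumed in earlier work is shown to follow from the locality of $\E$. For arbitrary Dirichlet forms we characterise the integral perturbations.
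\end{abstract}

\section{Introduction}

Arendt and Warma \cite{AW} proved that the linear semigroups lying between the Dirichlet and the Neumann heat semigroups are given by Robin conditions with respect to a boundary measure. They assumed that the generating form is local, and Akhlil \cite{Ak} later showed that this is automatic. The linear theory has since been developed for general forms in \cite{ACD,KLSSW,LY}.

The nonlinear theory starts with the work of Chill and Warma \cite{CW} on the $p$-Laplace operator. The most general result known to us is the main theorem of Chill and Claus \cite{CC}. It concerns a local, quasilinear, symmetric, regular Dirichlet form $\E$ which has a separable Dirichlet space and satisfies
\begin{equation}\label{eq:val}
\E(u\wedge v)+\E(u\vee v)=\E(u)+\E(v)\qquad(u,v\in D(\E)).
\end{equation}
If a convex, lower semicontinuous, \emph{local} functional $\F$ generates an order preserving semigroup dominated by that of $\E$, then
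\begin{equation}\label{eq:old}
\F(u)=\E(u)+\int B(x,u(x))\dd\mu\qquad(u\in D(\F))
\end{equation}
for a measure $\mu$ and a bi-monotone integrand $B$. Whether the locality of $\F$ can be omitted is left open in \cite[Section 7]{CC} and in \cite{ACD}.

We show that it cannot be omitted from \eqref{eq:old}, even for symmetric, $p$-homogeneous Dirichlet forms between the Dirichlet and the Neumann $p$-energy, and we determine what replaces \eqref{eq:old} in general. By Theorem \ref{thm:main}, our main result, the semigroup of $\F$ is order preserving and dominated by that of $\E$ if and only if
\[
\F(u)=\E(u)+\Psi(u),
\]
where $\Psi$ is a lower semicontinuous, submodular, bi-monotone functional on $L^1(\mu)$ and $\mu$ has finite energy. Moreover, $\F$ is local if and only if $\Psi$ can be chosen to be an integral. Here $\E$ is any local, quasilinear Dirichlet form on a separable $L^2$-space. Thus symmetry, regularity, separability of the Dirichlet space and \eqref{eq:val} all disappear from the hypotheses. The formula holds everywhere, so it also determines $D(\F)$. Theorem \ref{thm:general} characterises the integral perturbations of an arbitrary Dirichlet form, which may be neither local nor quasilinear.

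After some preliminaries, we introduce in Section 3 the space carrying the measures. In Section 4 we derive \eqref{eq:val} from locality. Section 5 contains the central step, a representation theorem for submodular functionals. Since these are not additive, the measure is obtained from a rearrangement and the Hahn--Banach theorem. The domination theorems follow in Section 6. Section 7 contains applications and examples showing the role of the remaining hypotheses.

\section{Preliminaries}

Throughout, $(X,m)$ is a $\sigma$-finite measure space and the real space $L^2=L^2(X,m)$ is separable. Separability also follows from the hypotheses of \cite{CC}. We write $w\preceq u$ if $w^+\le u^+$ and $w^-\le u^-$, and we set $[u]_h=(-h)\vee u\wedge h$ for $h\ge0$.

\begin{defn}
A functional $\phi$ with values in $(-\infty,\infty]$ on a lattice of functions is \underline{submodular} if $\phi(u\wedge v)+\phi(u\vee v)\le\phi(u)+\phi(v)$ for all $u,v$, and \underline{modular} if equality always holds. It is \underline{bi-monotone} if $w\preceq u$ implies $\phi(w)\le\phi(u)$. A functional on a vector lattice is \underline{local} if $\phi(u+v)=\phi(u)+\phi(v)$ for all disjoint $u,v\in D(\phi)=\{\phi<\infty\}$.
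\end{defn}

If $\phi$ is local and bi-monotone, the last identity holds for all disjoint $u,v$. If $\phi$ is submodular and $w\preceq u$, then
\begin{equation}\label{eq:signs}
\phi(w)+\phi(u^+)+\phi(-u^-)\le\phi(u)+\phi(w^+)+\phi(-w^-).
\end{equation}
To see this, add the inequalities for the pairs $(u,w^+)$ and $(w^+-u^-,-w^-)$.

\begin{defn}
An \underline{energy} is a convex, lower semicontinuous functional $\E:L^2\to[0,\infty]$ with $\E(0)=0$. It is a \underline{Dirichlet form} if
\begin{equation}\label{eq:M}
\E(u\wedge(v+\alpha))+\E(v\vee(u-\alpha))\le\E(u)+\E(v)\qquad(u,v\in L^2,\ \alpha\ge0).
\end{equation}
It is \underline{symmetric} if it is even, and \underline{quasilinear} if $D(\E)$ is a vector space.
\end{defn}

Condition \eqref{eq:M} is equivalent to the pair of inequalities used in \cite{CG,CC}; see \cite{BDS}. We do not require dense domains. If $\E$ is a Dirichlet form, then so is $\E(-\,\cdot)$, and
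\begin{equation}\label{eq:trunc}
\E(u\wedge\alpha)+\E((u-\alpha)^+)\le\E(u)\qquad(\alpha\ge0).
\end{equation}
With $\E_1=\E+\|\cdot\|_2^2$, the Dirichlet space $\D$ consists of all $u$ for which
\[
\|u\|_\D=\inf\{\lambda>0:\E_1(u/\lambda)\le1,\ \E_1(-u/\lambda)\le1\}
\]
is finite. For symmetric forms this is the space of \cite{Cl,CC}. It contains $D(\E)$ if $\E$ is symmetric, and equals $D(\E)$ if $\E$ is quasilinear. A subscript $b$ indicates bounded functions.

By \eqref{eq:trunc}, the maps $u\mapsto u^\pm$ and $u\mapsto[u]_\alpha$ do not increase the norm. Hence $\D$ is a vector lattice, stable under continuous piecewise linear functions which vanish at $0$. Convexity gives
\begin{equation}\label{eq:conv}
\E(\lambda u+h)\le\E(u)+\|h\|_\D\qquad(0\le\lambda\le1,\ \|h\|_\D\le1-\lambda).
\end{equation}
A quasilinear form is finite, convex and bounded on the unit ball of $\D$, hence continuous on $\D$. In this case \eqref{eq:trunc} and lower semicontinuity, applied to all multiples of $u^\pm$, show that $\|[u]_\epsilon\|_\D\to0$ as $\epsilon\to0$.

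An energy $\F$ generates a contraction semigroup $S$ on $\overline{D(\F)}$. We extend $S_t$ to $L^2$ by first projecting onto $\overline{D(\F)}$. With this convention, \cite[Proposition 4.5]{Br} states that a closed convex set $C$ is invariant under $S$ if and only if it is invariant under the resolvents, and if and only if $\F\circ P_C\le\F$, where $P_C$ is the projection onto $C$.

We always write $S$ and $T$ for the semigroups of $\F$ and $\E$. We call $S$ \underline{dominated} by $T$ if
\[
T_t(-|u|)\le S_tu\le T_t|u|\qquad(u\in L^2,\ t\ge0).
\]
For symmetric $\E$ this means $|S_tu|\le T_t|u|$. The following criteria go back to Barth\'elemy \cite{Ba}. We give a proof which covers non-dense domains.

\begin{lem}\label{lem:bar}
Let $\E,\F$ be energies, with $\E$ submodular.
\begin{enumerate}
\item[(a)] $S$ is order preserving if and only if $\F$ is submodular.
\item[(b)] $S$ is dominated by $T$ if, for all $u,v\in L^2$,
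\begin{equation}\label{eq:dom}
\begin{aligned}
\F(u\wedge v)+\E(u\vee v)&\le\F(u)+\E(v)&&\text{whenever }v\ge0,\\
\F(u\vee v)+\E(u\wedge v)&\le\F(u)+\E(v)&&\text{whenever }v\le0.
\end{aligned}
\end{equation}
The converse holds if $S$ is order preserving.
\item[(c)] If $\F=\E+\psi$ with $\psi:D(\E)\to[0,\infty]$ bi-monotone, then $S$ is dominated by $T$.
\end{enumerate}
\end{lem}

Here and below, $\E+\psi$ is understood to be $\infty$ outside $D(\E)$.

\begin{proof}
For (a) take $\E=\F$ and $V=L^2$, and for (b) take $V=L^2_+$. In both cases the resolvents of $\E$ leave $V$ invariant. Put $\Phi(u,v)=\F(u)+\E(v)$ and $C=\{(u,v)\in L^2\times V:u\le v\}$. We claim that $C$ is invariant under $(S,T)$ if and only if $\Phi(u\wedge v,u\vee v)\le\Phi(u,v)$ on $L^2\times V$.

On $L^2\times V$, the point $P_C(u,v)$ is the midpoint of $(u,v)$ and $(u\wedge v,u\vee v)$. So the inequality implies $\Phi\circ P_C\le\Phi$ there. The resolvent of a point $z\in C$ lies in $L^2\times V$ and is the unique minimiser of $\Phi+\frac1{2\lambda}\|\cdot-z\|^2$. It is therefore fixed by $P_C$.

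Conversely, let $C$ be invariant, $v\in V$ and $\Phi(u,v)<\infty$. Put $w=(u-v)^+$, $a(s)=\F(u-sw)$ and $b(t)=\E(v+tw)$. Projecting $(u-sw,v+tw)$ gives
\[
a(s+r)+b(t+r)\le a(s)+b(t)\qquad(r,s,t\ge0,\ s+t+2r=1).
\]
Iterating this with $t=0$, or with $s=0$, shows that the convex functions $a,b$ are finite on $[0,1)$. Take $r=1/n$ and $s=j/n$, and sum over $0\le j\le n-2$. We get $a(1-\frac1n)+b(1-\frac1n)\le a(0)+b(0)$, and lower semicontinuity proves the claim.

This gives (a). In (b), invariance of $C$ implies $S_tu\le T_t|u|$, and is equivalent to it if $S$ is order preserving. The lower bound follows by reflection. For (c), note that $u\wedge v\preceq u$ if $v\ge0$ and $u\vee v\preceq u$ if $v\le0$, so that \eqref{eq:dom} holds.
\end{proof}

\section{The abstract boundary and admissible measures}

Fix a Dirichlet form $\E$. We follow the Gelfand construction of \cite{CC}, but use all bounded functions of finite energy in place of a core. Let $\A$ be the closed unital subalgebra of $L^\infty(X,m)$ generated by $D(\E)_b$. The Gelfand transform $u\mapsto\hat u$ identifies $\A$, as an algebra and as a lattice, with $C(K)$ for a compact Hausdorff space $K$.

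For unbounded $u\in D(\E)\cup\D$, let $\hat u:K\to[-\infty,\infty]$ be the pointwise limit of the transforms of $[u]_n$. This extension respects lattice operations, truncations, disjoint sums and the addition of elements of $\A$. Let $Z$ be the set of common zeros of the functions $\hat u$, $u\in D(\E)$.

\begin{defn}
A finite positive Radon measure $\mu$ on $K$ is \underline{admissible} if $\mu(Z)=0$ and $\mu$ has finite energy, that is, $\int|\hat h|\dd\mu\le C\|h\|_\D$ for some $C$ and all $h\in\D$.
\end{defn}

A countable sum of admissible measures with sufficiently small positive weights is admissible.

\begin{lem}\label{lem:dense}
If $D(\E)\subseteq\D$ and $\mu$ is admissible, then $\{\hat h:h\in\D_b\}$ is dense in $L^1(\mu)$.
\end{lem}

\begin{proof}
The vector lattice $\D_b+\R$ separates the points of $K$, so it is dense in $C(K)$. For every compact subset of $K\setminus Z$ there is $h\in\D$ with $0\le h\le1$ and $\hat h=1$ on that subset. Since $\mu(Z)=0$, the constant $1$ is an $L^1(\mu)$-limit of such functions.
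\end{proof}

For regular forms one can pass to a smaller space. In the setting of \cite{CC}, $X$ is a Hausdorff space, $m$ has full support and $\E$ is symmetric. A regular core is a closed unital subalgebra $\A_0\cong C(\hat X)$ of $C_b(X)$ such that $\D\cap\A_0$ is dense in $\D$ and $(\D\cap\A_0)+\R$ is dense in $\A_0$. The capacity of an open set $O\subseteq\hat X$ is the infimum of $\|w\|_\D$ over all $w$ with $w\ge1$ a.e.\ on the preimage of $O$ in $X$. Every $u\in\D$ has a quasicontinuous representative $\tilde u$ on $\hat X$, unique up to a polar set. Convergence in $\D$ implies convergence quasi everywhere along a subsequence \cite{Cl,CC}.

\begin{lem}\label{lem:descent}
In this setting let $\pi:K\to\hat X$ be the map induced by $\A_0\subseteq\A$, and let $\mu$ be admissible. Then $\pi_*\mu$ charges no polar set, and $f\mapsto f\circ\pi$ is an isometric lattice isomorphism of $L^1(\pi_*\mu)$ onto $L^1(\mu)$ which maps $\tilde u$ to $\hat u$ for every $u\in\D$.
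\end{lem}

\begin{proof}
Let $O$ and $w$ be as above. For every $\varphi\in C(\hat X)$ supported in $O$ we have $\varphi\,(1-[w]_1)=0$ in $\A$. Hence $\hat w\ge1$ on $\pi^{-1}(O)$, and $\pi_*\mu(O)\le C\|w\|_\D$. This proves the first assertion.

If $u_n\in\D\cap\A_0$ converge to $u$ in $\D$, then $\tilde u_n\circ\pi=\hat u_n\to\hat u$ in $L^1(\mu)$, while a subsequence of $(\tilde u_n)$ converges to $\tilde u$ quasi everywhere. Thus $\tilde u\circ\pi=\hat u$ almost everywhere. The isometry is surjective by Lemma \ref{lem:dense}.
\end{proof}

\section{Modularity of local Dirichlet forms}

\begin{thm}\label{thm:mod}
Every local, quasilinear Dirichlet form satisfies \eqref{eq:val}.
\end{thm}

If a sum of two finite submodular functionals is modular, then so is each summand. Replacing $\E$ by $\E+\E(-\,\cdot)$, we therefore assume in this section that $\E$ is local, quasilinear and symmetric. We use De Giorgi's method of averaging over many cuts. We also fold functions, a device which Sasaya \cite{Sa} uses to construct energy measures of strongly local $p$-energy forms.

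For $c>0$, call $p\in\D$ a \underline{$c$-plateau} for $w\in\D$ if $p\le c$ and $p=c$ on $\{w\ne0\}$.

\begin{lem}\label{lem:plateau}
The number $Q_c(w)=\E(p+w)-\E(p)-\E(w)$ is independent of the $c$-plateau $p$. It is increasing in $w$ on the set of functions which have a $c$-plateau.
\end{lem}

\begin{proof}
Fix $p$ and write $Q$ for the corresponding expression. If $p$ is a plateau for both $w$ and $w'$, where $w\le w'$, then \eqref{eq:M} with $(u,v,\alpha)=(p+w',w,c)$ reads $Q(w)\le Q(w')$. The maximum of two plateaus is a common plateau, so only the independence remains to be shown.

Fix $\epsilon>0$ and put $g=|w|$ and $y=w-[w]_{2\epsilon}$. Choose tent functions $\varphi_1,\dots,\varphi_N$ of height $c$, with peaks at $t_i$ and disjoint supports in $(\epsilon,2\epsilon)$. Put $s_i=\varphi_i(g)$ and $s^*=c\,((g/\epsilon)\wedge1)$. For $z\in\{0,y\}$ set
\[
\kappa_i(z)=Q(z)-Q(z-s_i)=\E(p+z)-\E(p+z-s_i)+\E(-s_i)\ge0 .
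\]
The $s_i$ are disjoint and $\sum_is_i\le s^*$. Submodularity, locality and the monotonicity of $Q$ thus give
\[
\sum_i\kappa_i(z)\le Q(z)-Q\Big(z-\sum_is_i\Big)\le Q(z)-Q(z-s^*),
\]
and this bound is independent of $N$.

Let $r_i=(c-\varphi_i(g))1_{\{g>t_i\}}\in\D$. The function $p-s_i-r_i$ vanishes on $\{g\ge t_i\}$, so it is disjoint from $r_i$ and from $r_i+y$. By locality,
\begin{align*}
Q(y)-\kappa_i(y)+\kappa_i(0)&=\E(p-s_i+y)-\E(p-s_i)-\E(y)\\
&=\E(r_i+y)-\E(r_i)-\E(y).
\end{align*}
The last line does not involve $p$. Averaging over $i$ and letting $N\to\infty$ shows that $Q(y)$ is independent of $p$. Finally, $y\to w$ in $\D$ as $\epsilon\to0$.
\end{proof}

For $\delta>0$ let $\theta_\delta(s)=\operatorname{dist}(s,2\delta\mathbb Z)$. On $\D_b^+$ define
\[
H_\delta(u)=\E(\theta_\delta(u)),\qquad R_\delta(u)=\E(u)-H_\delta(u).
\]
Both functionals are additive on disjoint functions.

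\begin{lem}\label{lem:fold}
The functional $R_\delta$ is increasing, and $0\le H_\delta,R_\delta\le\E$.
\end{lem}

\begin{proof}
Put $u_j=(u-j\delta)^+\wedge\delta$. Then $u_{j-1}$ is a $\delta$-plateau for $(u-j\delta)^+$ and for $-u_j$. Moreover, $\theta_\delta(u)$ is the sum of the disjoint functions $u_{2j}-u_{2j+1}$. Using symmetry, we obtain the finite sums
\[
\E(u)=\sum_{j\ge0}\E(u_j)+\sum_{j\ge1}Q_\delta((u-j\delta)^+),\qquad
H_\delta(u)=\sum_{j\ge0}\E(u_j)+\sum_{j\text{ odd}}Q_\delta(-u_j).
\]
Their difference is increasing in $u$ by Lemma \ref{lem:plateau}, and it vanishes at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Call a pair $u,v\in\D_b^+$ separated if some $g\in\D$ satisfies $g\ge1$ on $\{u>v\}$ and $g\le0$ on $\{u<v\}$. Fix such a pair and write
\[
\Delta\phi=\phi(u)+\phi(v)-\phi(u\wedge v)-\phi(u\vee v).
\]
Let $y$ run through these four functions, and put $M=\sum_y\E(y)$.

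Choose piecewise linear $\rho_i,\sigma_i:\R\to[0,1]$, $1\le i\le N$, as follows. The $\rho_i$ have disjoint supports in $(0,1)$, $\rho_i=1$ near the support of $\sigma_i$, and $\sigma_i(t_i)=1$ for some $t_i$. For $f\in\D$ with $0\le f\le c$ put
\[
f^i=f\wedge c(1-\sigma_i(g)),\qquad f_i=f\wedge c\rho_i(g).
\]
Then $f=f^i\vee f_i$, and $f^i$ is the sum of its restrictions to $\{g>t_i\}$ and $\{g<t_i\}$, both of which lie in $\D$. We have $u\ge v$ on the first set and $u\le v$ on the second. So additivity on disjoint functions gives
\begin{equation}\label{eq:cut}
\Delta\big[y\mapsto\E(\theta_\delta(y)^i)\big]=0,\qquad \Delta\big[y\mapsto R_\delta(y^i)\big]=0,
\end{equation}
with $c=\delta$ in the first identity and $c=\|u\vee v\|_\infty$ in the second. Below, $o(1)$ refers to $\delta\to0$ with $N$ fixed.

First let $c=\delta$ and $f=\theta_\delta(y)$. By \eqref{eq:M} and submodularity,
\[
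-\E(-\delta\sigma_i(g))\le\E(f)-\E(f^i)\le\E(f_i).
\]
The left-hand side is $o(1)$, and
\[
\sum_i\E(f_i)=\E\Big(f\wedge\delta\sum_i\rho_i(g)\Big)\le\E(f)+o(1)\le\E(y)+o(1).
\]
Summing \eqref{eq:cut} over $i$ yields $N|\Delta H_\delta|\le M+o(1)$. As $N$ is arbitrary, $\Delta H_\delta\to0$. Hence $\Delta R_\delta\to\Delta\E\ge0$ for every separated pair.

Now let $c=\|u\vee v\|_\infty$. The pair $y_i,y^i$ is separated by $\tau_i(g)$, where $\tau_i$ is piecewise linear, equal to $1$ on the support of $\sigma_i$ and to $0$ on $\{\rho_i<1\}$. The preceding conclusion for this pair and Lemma \ref{lem:fold} give
\[
0\le R_\delta(y)-R_\delta(y^i)\le R_\delta(y_i)+o(1),\qquad \sum_iR_\delta(y_i)\le R_\delta(y)\le\E(y).
\]
By \eqref{eq:cut}, $N|\Delta R_\delta|\le M+o(1)$. Therefore $\Delta\E=0$.

For arbitrary $u,v\in\D_b^+$, the pair $u\wedge v+(u-v-\epsilon)^+$, $v$ is separated by $(u-v)/\epsilon$. Its infimum is $u\wedge v$ and its supremum is $v+(u-v-\epsilon)^+$. Letting $\epsilon\to0$ proves \eqref{eq:val} on $\D_b^+$. The identity extends to $\D^+$ because $\E(y\wedge n)\to\E(y)$, and to $\D$ because $\E(y)=\E(y^+)+\E(y^-)$.
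\end{proof}

\section{A Riesz--Markov theorem for submodular functionals}

In this section $\E$ is an arbitrary Dirichlet form.

\begin{defn}
Let $\mu$ be a finite measure. A \underline{Robin functional} is a lower semicontinuous, submodular, bi-monotone functional $\Psi:L^1(\mu)\to[0,\infty]$ with $\Psi(0)=0$. An \underline{integral functional} is one of the form
\[
\Psi(f)=\int B(x,f(x))\dd\mu,
\]
where $B$ is jointly measurable with values in $[0,\infty]$, and each $B(x,\cdot)$ is lower semicontinuous, bi-monotone and zero at $0$.
\end{defn}

For measurable $f$ with values in $[-\infty,\infty]$ we put $\Psi(f)=\sup_n\Psi([f]_n)$, which agrees with the given value on $L^1(\mu)$. This convention is needed only for forms that are neither symmetric nor quasilinear.

\begin{thm}\label{thm:RM}
Let $\psi:D(\E)\to[0,\infty]$ be submodular and bi-monotone with $\psi(0)=0$. Assume that $\F=\E+\psi$ is lower semicontinuous on $L^2$.
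\begin{enumerate}
\item[(a)] There are an admissible measure $\mu$ and a Robin functional $\Psi$ on $L^1(\mu)$ such that $\psi(u)=\Psi(\hat u)$ for all $u\in D(\E)$.
\item[(b)] If $\E$ is quasilinear and $\psi$ is local, then $\Psi$ can be chosen to be an integral functional.
\item[(c)] The same is true for arbitrary $\E$ if $\psi$ is modular.
\end{enumerate}
\end{thm}

For earlier representations of local functionals on Sobolev and Dirichlet spaces, see \cite{DM,CW,CC}. We prepare the proof with two lemmas. The first is a simple case of a classical result, compare \cite{BD}.

\begin{lem}\label{lem:L1}
The local Robin functionals are exactly the integral functionals.
\end{lem}

\begin{proof}
Integral functionals are local, modular and bi-monotone, and they are lower semicontinuous by Fatou's lemma.

Let $\Psi$ be a local Robin functional. If $f_n\preceq f$ and $f_n\to f$, then $\Psi(f_n)\to\Psi(f)$. Hence, for $r\in\mathbb Q$, the map $A\mapsto\Psi(r1_A)$ is a measure which vanishes on $\mu$-null sets. Since $\mu$ is finite, it has a density $b_r$ with values in $[0,\infty]$. After a change on a null set, $b_0=0$ and $b_r\le b_{r'}$ whenever $r\preceq r'$. Put $B(x,0)=0$ and, for $s\neq0$,
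\[
B(x,s)=\sup\{b_r(x):r\in\mathbb Q\text{ lies strictly between }0\text{ and }s\}.
\]
This integrand has the required properties. Given $f\in L^1(\mu)$, choose rational-valued simple functions $f_n\to f$ with $f_n\preceq f_{n+1}$ and $|f_n|<|f|$ on $\{f\ne0\}$. By locality $\Psi(f_n)=\int b_{f_n(x)}(x)\dd\mu$, and monotone convergence finishes the proof.
\end{proof}

From now on $\psi$ and $\F$ are as in Theorem \ref{thm:RM}. For $u,w_j\in D(\E)$, bi-monotonicity of $\psi$ and lower semicontinuity of $\F$ give
\begin{equation}\label{eq:approx}
w_j\preceq u,\quad \|w_j-u\|_2\to0,\quad\limsup_j\E(w_j)\le\E(u)\quad\Longrightarrow\quad\psi(w_j)\to\psi(u).
\end{equation}
The Moreau--Yosida approximations $\F_k(f)=\inf_z\big(\F(z)+k\|z-f\|_2^2\big)$ are continuous on $L^2$ and increase to $\F$. Let
\[
d(s,t)=(s^+-t^+)^++(s^--t^-)^+
\]
be the distance from $s$ to the segment joining $0$ and $t$. This function is $1$-Lipschitz and bi-monotone in $s$, and decreasing in $t$ with respect to $\preceq$. It is submodular on $\R^2$, because each summand is a convex function of a difference $\beta(s)-\beta(t)$ with $\beta$ increasing.

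The next lemma produces the measure. It is in the spirit of Frank's discrete sandwich theorem \cite{Fr}, and its second step is the usual uncrossing of submodular optimisation, see \cite{Lo}.

\begin{lem}\label{lem:sandwich}
Let $f\in L^2$ and $k,\epsilon>0$. There is an admissible measure $\mu$ such that, for all $u,v\in D(\E)_b$,
\[
\psi(v)+\int d(\hat u,\hat v)\dd\mu+\E(u)+k\|u-f\|_2^2\ge\F_k(f)-\epsilon .
\]
\end{lem}

\begin{proof}
Put $M=k\|f\|_2^2$, $\G(z)=\E(z)+k\|z-f\|_2^2-M$ and $c=\F_k(f)-M\le0$. Then $\G$ is submodular, $\G(0)=0$, $\G\ge-M$, and $\psi+\G\ge c$ on $D(\E)$. Let $\eta=\epsilon/8$ and fix an integer $q\ge2$ with $M/q\le\eta$.

\emph{Step 1.} We claim that there are $\lambda\in(0,1)$ and $r>0$ such that
\begin{equation}\label{eq:unif}
\G\big(\pm(\lambda u^\pm-h-t)^+\big)\le\G(\pm u^\pm)+\eta
\end{equation}
for all $u\in D(\E)$, $h\in\D^+$ and $t\ge0$ with $\|h\|_\D+t\le r$.

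Let $p=u^+$ and $p'=(\lambda p-h-t)^+$. If $r\le1-\lambda$, then $\E(p')\le\E(p)+r$ by \eqref{eq:trunc} and \eqref{eq:conv}. The function $(p'-f)^2-(p-f)^2=(p-p')(2f-p-p')$ can be positive only where $p\le2|f|$. Also $0\le p-p'\le(1-\lambda)p+h+t\wedge p$. Hence the integral of this function is at most
\[
4(1-\lambda)\|f\|_2^2+2r\|f\|_2+2\int|f|\,(r\wedge2|f|)\dd m .
\]
This is small if $\lambda$ is close to $1$ and $r$ is small. The other sign follows by reflection.

\emph{Step 2.} On $\A$ consider the seminorm
\[
|\varphi|_*=\inf\{\|h\|_\D+t:h\in\D^+,\ t\ge0,\ |\varphi|\le h+t\}.
\]
We claim that, for $N=qn$ and $u_i,v_i\in D(\E)_b$,
\begin{equation}\label{eq:mean}
\Big|\frac1N\sum_{i=1}^Nd(u_i,v_i)\Big|_*<\frac rq\quad\Longrightarrow\quad\frac1N\sum_{i=1}^N\big(\psi(v_i)+\G(u_i)\big)\ge c-\frac\epsilon2 .
\end{equation}
Replace two neighbouring pairs $(u_i,v_i)$, $(u_{i+1},v_{i+1})$ by their componentwise infimum and supremum. By submodularity this increases neither of the two sums. Finitely many such steps, taken in the order of bubble sort, sort both sequences at every point. So we may assume that $u_1\le\dots\le u_N$ and $v_1\le\dots\le v_N$. Put $u_j=0$ for $j\notin\{1,\dots,N\}$.

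Choose $h,t$ as in Step 1 with $\frac1n\sum_jd(u_j,v_j)\le h+t$. If $i>n$, then $(u_{i-n}^+-v_i^+)^+\le d(u_j,v_j)$ for each of the $n$ indices $i-n<j\le i$. Hence $u_{i-n}^+-h-t\le v_i^+$, and this is trivial for $i\le n$. In the same way $u_{i+n}^--h-t\le v_i^-$. Moreover $u_{i-n}^+\le u_i^+$ and $u_{i+n}^-\le u_i^-$. Thus the two terms in
\[
z_i=(\lambda u_{i-n}^+-h-t)^+-(\lambda u_{i+n}^--h-t)^+
\]
are disjoint, and we have both $z_i\preceq v_i$ and $z_i\preceq u_i$. By \eqref{eq:signs} and \eqref{eq:unif},
\[
\G(z_i)\le\G(u_i)+\big[\G(u_{i-n}^+)-\G(u_i^+)\big]+\big[\G(-u_{i+n}^-)-\G(-u_i^-)\big]+2\eta .
\]
In particular $z_i\in D(\E)$, and $c\le\psi(z_i)+\G(z_i)\le\psi(v_i)+\G(z_i)$. When we sum over $i$, each bracket telescopes to at most $nM$. Since $2M/q+2\eta\le\epsilon/2$, this proves \eqref{eq:mean}.

\emph{Step 3.} Let $W\subseteq\A\times\R$ be the convex hull of all $(\varphi,s)$ such that $\varphi\ge d(u,v)$ and $s\ge\psi(v)+\G(u)$ for some $u,v\in D(\E)_b$. Combinations with rational weights are dense in $W$. So \eqref{eq:mean} shows that $(0,c-\epsilon)$ is not in the closure of $W$ for the topology given by $|\cdot|_*$. By the Hahn--Banach theorem there are a $|\cdot|_*$-continuous linear functional $L$ and $\gamma\in\R$ with
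\[
L(\varphi)+\gamma s>\gamma(c-\epsilon)\qquad\text{for all }(\varphi,s)\in W.
\]
As $(0,0)\in W$ and $c-\epsilon<0$, we have $\gamma>0$ and may take $\gamma=1$. As $\A^+\times\{0\}\subseteq W$, the functional $L$ is positive. It is therefore given by a finite Radon measure $\mu$ on $K$.

For $h\in\D$, the function $|h|\wedge n$ has seminorm at most $2\|h\|_\D$. By monotone convergence, $\mu$ has finite energy. Finally, $d(\hat u,\hat v)$ vanishes on $Z$, so we may restrict $\mu$ to $K\setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RM}(a)]
Apply Lemma \ref{lem:sandwich} for all $f$ in a countable dense subset of $L^2$, all $k\in\mathbb N$ and $\epsilon=1/k$. Let $\mu$ be an admissible weighted sum of the resulting measures $\mu_{f,k}$. For $g\in L^1(\mu)$ define
\begin{equation}\label{eq:Psi}
\Psi_l(g)=\inf_{v\in D(\E)_b}\Big(\psi(v)+l\int d(g,\hat v)\dd\mu\Big),\qquad\Psi=\sup_{l\in\mathbb N}\Psi_l .
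\end{equation}
Each $\Psi_l$ is nonnegative, $l$-Lipschitz, bi-monotone and zero at $0$. It is also submodular: if $v,v'$ are competitors for $g,g'$, use $v\wedge v'$ and $v\vee v'$ for $g\wedge g'$ and $g\vee g'$. The increasing limit $\Psi$ is therefore a Robin functional.

Let $u\in D(\E)_b$. The choice $v=u$ gives $\Psi(\hat u)\le\psi(u)$. Since $\mu_{f,k}\le l\mu$ for large $l$, the lemma gives
\[
\Psi(\hat u)+\E(u)\ge\F_k(f)-k\|u-f\|_2^2-1/k .
\]
Letting $f\to u$ and then $k\to\infty$, we obtain $\Psi(\hat u)\ge\psi(u)$. For unbounded $u$, apply \eqref{eq:approx} to $[u]_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RM}(b)]
By Lemma \ref{lem:L1} it suffices to show that each $\Psi_l$ in \eqref{eq:Psi} is local. Let $g_1,g_2\in L^1(\mu)$ be disjoint and $\epsilon>0$. By Lemma \ref{lem:dense} there is $h\in\D_b$ with $\|\hat h-|g_1|+|g_2|\|_{L^1(\mu)}\le\epsilon$. For $v\in\D_b$ put $v^{(1)}=[v]_{h^+}$ and $v^{(2)}=[v]_{h^-}$. Then
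\[
\int d(g_j,\widehat{v^{(j)}})\dd\mu\le\int d(g_j,\hat v)\dd\mu+\epsilon\qquad(j=1,2),
\]
and $d(g_1+g_2,\cdot)=d(g_1,\cdot)+d(g_2,\cdot)$ pointwise.

Since $\psi(v^{(1)})+\psi(v^{(2)})=\psi(v^{(1)}+v^{(2)})\le\psi(v)$, we get
\[
\Psi_l(g_1)+\Psi_l(g_2)\le\Psi_l(g_1+g_2)+2l\epsilon.
\]
Conversely, given competitors $v,w$ for $g_1,g_2$, put $z=v^{(1)}+w^{(2)}$. Then $\psi(z)\le\psi(v)+\psi(w)$ and $v^{(1)},w^{(2)}\preceq z$. Hence
\[
\Psi_l(g_1+g_2)\le\Psi_l(g_1)+\Psi_l(g_2)+2l\epsilon.
\]
Let $\epsilon\to0$.
\end{proof}

Without quasilinearity these cut-offs are not available. Instead we measure subgraphs, as in Kindler's proof of the Daniell--Stone theorem \cite{Ki}. We use two known facts.
\begin{itemize}
\item A finite modular function on a lattice of sets, vanishing at $\emptyset$, extends to an additive function on the generated ring \cite{Pe}. This ring consists of finite disjoint unions of differences of nested lattice elements.
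\item Let $\mu$ be finite and let $C\subseteq L^1(\mu)^+$ be convex and bounded in measure, with $0\in C$. Then $\sup_{f\in C}\int f\zeta\dd\mu<\infty$ for some bounded, strictly positive function $\zeta$ \cite{Ya}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:RM}(c)]
We have $\psi(u)=\psi(u^+)+\psi(-u^-)$. By reflection, addition of the two measures, Lemma \ref{lem:L1} and \eqref{eq:approx}, it is enough to find an admissible $\mu$ and a local Robin functional $\Psi'$ with $\Psi'(\hat u)=\psi(u^+)$ for all $u\in D(\E)_b$.

\emph{Step 1: the effective domain.} Let $\mu_0,\Psi$ be given by (a). The set $D(\psi)_b^+$ is a lattice. Choose an increasing sequence $(u_n)$ in it along which $\int\arctan\hat u\dd\mu_0$ tends to its supremum, and put $g=\sup_n\hat u_n$. Then $\hat u\le g$ holds $\mu_0$-a.e.\ for every $u\in D(\psi)_b^+$. By the lower semicontinuity of $\Psi$, and with $\infty\cdot0=0$,
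\begin{equation}\label{eq:exhaust}
\psi(u)=\lim_n\psi(u\wedge u_n)+\infty\cdot\mu_0(\hat u>g)\qquad(u\in D(\E)_b^+).
\end{equation}

\emph{Step 2: a measure on subgraphs.} Let $P$ be the lattice of all $u\in D(\E)$ with $0\le u\le u_n$ for some $n$. For $u\in P$ put
\[
G_u=\{(x,s)\in K\times\R:0\le s<\hat u(x)\},\qquad\nu(G_u)=\psi(u).
\]
By the first fact, $\nu$ extends additively to the generated ring. It is nonnegative because $\psi$ is increasing on $P$. For $v\le u$ in $P$,
\[
G_{(u-\epsilon)^+\vee v}\setminus G_v\subseteq\{(x,s):\hat v(x)\le s\le\hat u(x)-\epsilon\}\subseteq G_u\setminus G_v .
\]
The middle set is compact, and $\psi((u-\epsilon)^+)\to\psi(u)$ by \eqref{eq:approx}. This inner approximation by compact sets makes $\nu$ countably additive. It thus extends to a $\sigma$-finite measure on $G=\bigcup_nG_{u_n}$.

By \eqref{eq:M}, $P$ contains $u_n\wedge t$ for $t\ge0$, and $(u_n\wedge(w+t))^+$ for $t\in\R$ and $w\in D(\E)_b$. So the functions $s$ and $\hat w(x)-s$ are measurable on $G$. Consequently every Baire function of $x$ is measurable on $G$. Let $\mu_1$ be the finite Radon measure given on Baire sets by
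\[
\mu_1(A)=\sum_n2^{-n}\,\frac{\nu(G_{u_n}\cap(A\times\R))}{1+\psi(u_n)} .
\]
It is carried by $\{g>0\}$, so $\mu_1(Z)=0$.

\emph{Step 3: finite energy.} Let $h_j\in\D_b^+$ with $\|h_j\|_\D\to0$. Fix $n$, let $a=\|u_n\|_\infty$, and for large $j$ put
\[
w_j=\big((1-a\|h_j\|_\D)u_n-ah_j\big)^+.
\]
Then $\hat w_j=0$ on $\{\hat h_j>1\}$. By \eqref{eq:trunc}, \eqref{eq:conv} and \eqref{eq:approx},
\[
\nu\big(G_{u_n}\cap(\{\hat h_j>1\}\times\R)\big)\le\psi(u_n)-\psi(w_j)\to0 .
\]
Hence $\mu_1(\hat h_j>1)\to0$. This means that $\{\hat h:h\in\D_b^+,\ \|h\|_\D\le1\}$ is bounded in $\mu_1$-measure. By the second fact, $\mu_1$ is equivalent to an admissible measure $\zeta\mu_1$.

Put $\mu=\mu_0+\zeta\mu_1$. Using Baire representatives of $f\in L^1(\mu)$, define
\[
\Psi'(f)=\nu(\{(x,s)\in G:s<f(x)\})+\infty\cdot\mu_0(f>g).
\]
This functional is local, modular and bi-monotone, and it is lower semicontinuous by Fatou's lemma. By \eqref{eq:exhaust}, $\Psi'(\hat u)=\psi(u^+)$.
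\end{proof}

\section{Domination of order preserving semigroups}

\begin{thm}\label{thm:main}
Let $\E$ be a local Dirichlet form which is quasilinear or, more generally, satisfies \eqref{eq:val}. Let $\F$ be an energy, and let $T,S$ be the associated semigroups. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is order preserving and dominated by $T$.
\item[(ii)] There are an admissible measure $\mu$ and a Robin functional $\Psi$ on $L^1(\mu)$ such that
\begin{equation}\label{eq:rep}
\F(u)=\begin{cases}\E(u)+\Psi(\hat u)&\text{if }u\in D(\E),\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
If $\E$ is quasilinear and these conditions hold, then $\F$ is local if and only if $\Psi$ can be chosen to be an integral functional.
\end{thm}

\begin{proof}
If (ii) holds, then $u\mapsto\Psi(\hat u)$ is submodular and bi-monotone on $D(\E)$. So (i) follows from Lemma \ref{lem:bar}(a) and (c).

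Assume (i). By Lemma \ref{lem:bar}, $\F$ is submodular and \eqref{eq:dom} holds. For $u\in D(\F)$, the choice $v=0$ shows that $u^+,-u^-\in D(\E)$. By locality $u\in D(\E)$. Hence $\F=\E+\psi$, where $\psi=\F-\E$ on $D(\E)$.

By Theorem \ref{thm:mod}, \eqref{eq:val} holds in either case, so $\psi$ is submodular. Subtracting \eqref{eq:val} from \eqref{eq:dom} gives, for $u,v\in D(\E)$,
\[
\psi(u\wedge v)\le\psi(u)\ \text{ if }v\ge0,\qquad\psi(u\vee v)\le\psi(u)\ \text{ if }v\le0 .
\]
If $w\preceq u$, then $w=(u\wedge w^+)\vee(-w^-)$. Thus $\psi$ is bi-monotone, and in particular $\psi\ge\psi(0)=0$. Theorem \ref{thm:RM}(a) yields (ii).

If $\E$ is quasilinear, then $\F$ is local if and only if $\psi$ is. The last assertion follows from Theorem \ref{thm:RM}(b) and the locality of integral functionals.
\end{proof}

\begin{thm}\label{thm:general}
Let $\E$ be an arbitrary Dirichlet form and $\F$ an energy. Then \eqref{eq:rep} holds with an admissible measure and an integral functional if and only if $S$ is dominated by $T$, $D(\F)\subseteq D(\E)$, and $\F-\E:D(\E)\to(-\infty,\infty]$ is modular.
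\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{lem:bar}(c) and the modularity of integral functionals. For sufficiency, note that $\F$ is submodular, so that \eqref{eq:dom} holds by Lemma \ref{lem:bar}. Applied to $0\le v\le u$ and to $u\le v\le0$, it shows that $\psi=\F-\E$ satisfies $\psi(v)\le\psi(u)$ in both cases. Since $\psi(u)=\psi(u^+)+\psi(-u^-)$, the functional $\psi$ is bi-monotone. Apply Theorem \ref{thm:RM}(c).
\end{proof}

\begin{corollary}\label{cor:regular}
Suppose that $\E$ is symmetric and has a regular core $C(\hat X)$. Then both theorems hold with $\tilde u$ in place of $\hat u$, and with finite Radon measures on $\hat X$ charging no polar set in place of admissible measures.
\end{corollary}

\begin{proof}
Transport $\Psi$ by the isomorphism of Lemma \ref{lem:descent}. It preserves Robin functionals and locality, hence integral functionals by Lemma \ref{lem:L1}. The converse implications only use that $u\mapsto\tilde u$ is a linear lattice homomorphism which respects truncations.
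\end{proof}

\begin{remark}
The corollary contains the representation \eqref{eq:old}. For the converse implication it matters that \eqref{eq:rep} holds also outside $D(\F)$. Indeed, let $\E(u)=\int_0^1|u'|^2$ and let $\F$ be its restriction to $\{u(0)=u(1)\}$. Then \eqref{eq:old} holds with $B=0$. But $\F-\E$ is not bi-monotone, so the order preserving semigroup $S$ is not dominated by $T$.
\end{remark}

\section{Applications}

\begin{exmp}
Let $\Omega\subseteq\R^n$ be any open set and let $j:\Omega\times\R^n\to[0,\infty]$ be measurable. Assume that $j(x,\cdot)$ is convex and lower semicontinuous, that $j(x,0)=0$, and that $j(x,\xi)\ge a|\xi|^q-b$ with $a>0$ and $q>1$. Put
\[
\E(u)=\int_\Omega j(x,\nabla u)\dd x\quad\text{for }u\in W^{1,1}_{\mathrm{loc}}(\Omega)\cap L^2(\Omega),
\]
and $\E=\infty$ elsewhere. This is a local Dirichlet form satisfying \eqref{eq:val}, so Theorem \ref{thm:main} applies. It includes the $p(x)$-Laplacian with a merely measurable exponent satisfying $1<\inf p\le\sup p<\infty$, integrands which are not even, exponential growth and gradient constraints. Theorem \ref{thm:general} also covers the fractional $p$-Laplacian and the total variation.
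\end{exmp}

Now let $\Omega$ be a bounded Lipschitz domain and $1<p<\infty$. Let $\E_N(u)=\frac1p\int_\Omega|\nabla u|^p$ on $\D=W^{1,p}(\Omega)\cap L^2(\Omega)$, and let $\E_D$ be its restriction to $\D_0=W^{1,p}_0(\Omega)\cap L^2(\Omega)$. Denote their semigroups by $T^N$ and $T^D$. The algebra $C(\overline\Omega)$ is a regular core of $\E_N$.

\begin{corollary}\label{cor:between}
The semigroup $S$ of an energy $\F$ is order preserving, dominates $T^D$ and is dominated by $T^N$ if and only if
\[
\F(u)=\E_N(u)+\Psi(\tilde u),
\]
where $\mu$ is a finite Radon measure on $\overline\Omega$ charging no polar set, and $\Psi$ is a Robin functional on $L^1(\mu)$ with $\Psi(f)=\Psi(1_{\partial\Omega}f)$ for all $f$ of constant sign. Such an $\F$ is local if and only if one can take $\Psi(f)=\int_{\partial\Omega}B(x,f(x))\dd\mu$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:regular}, only the domination of $T^D$ has to be discussed. If it holds, then \eqref{eq:dom} with $v=0$ gives $\F\le\E_D$ on functions of constant sign. So $\Psi$ vanishes on $\pm C_c^\infty(\Omega)^+$. By lower semicontinuity, $\Psi(1_\Omega f)=0$ for $f$ of constant sign, and then
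\[
\Psi(1_{\partial\Omega}f)\le\Psi(f)\le\Psi(1_\Omega f)+\Psi(1_{\partial\Omega}f)=\Psi(1_{\partial\Omega}f).
\]
Conversely, let $u\in\D_0$ and $v\in\D^+$. Then $u\wedge v\in\D_0$, and $\tilde u\vee\tilde v=\tilde v$ quasi everywhere on $\partial\Omega$. Hence $\E_D(u\wedge v)+\F(u\vee v)=\E_D(u)+\F(v)$. The case $v\le0$ is analogous, and Lemma \ref{lem:bar}(b) applies. For the last assertion, treat $f^+$ and $-f^-$ separately.
\end{proof}

\begin{exmp}[Locality is not automatic]\label{ex:nonlocal}
With traces taken with respect to surface measure, let
\[
\F(u)=\frac1p\int_\Omega|\nabla u|^p\dd x+\|u^+\|_{L^\infty(\partial\Omega)}^p+\|u^-\|_{L^\infty(\partial\Omega)}^p\qquad(u\in\D).
\]
This functional is convex and lower semicontinuous on the reflexive space $\D$, and $\F\ge\E_N$. Hence it is an energy.

Put $M(u)=\|u^+\|_{L^\infty(\partial\Omega)}$. Then
\[
M(u\wedge(v+\alpha))\le M(u)\wedge(M(v)+\alpha),\qquad M(v\vee(u-\alpha))=M(v)\vee(M(u)-\alpha).
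\]
The two right-hand sides lie between $M(u)$ and $M(v)$, and their sum is $M(u)+M(v)$. By convexity of $s\mapsto s^p$, the functional $M^p$ satisfies \eqref{eq:M}, and so does its reflection. Thus $\F$ is a symmetric, $p$-homogeneous Dirichlet form whose boundary term is a Robin functional. By Corollary \ref{cor:between},
\[
|T^D_tu|\le S_t|u|\quad\text{and}\quad|S_tu|\le T^N_t|u| .
\]
Take disjoint smooth $u,v\ge0$ with $M(u)=M(v)=1$. Then $\F(u+v)=\F(u)+\F(v)-1$, so $\F$ is not local. This answers the question from \cite{CC,ACD} in the negative, for every $p\in(1,\infty)$ and in every dimension.
\end{exmp}

The last two examples concern the hypotheses which remain in Theorem \ref{thm:main}.

\begin{exmp}[Order preservation is needed, even for local $\F$]
On $(0,1)$ let $\E(u)=\|u\|_{H^1}^2$, so that $K=[0,1]$. Let $\rho(u)$ be the $H^1$-distance from $u$ to $C=\{v\in H^1:v\ge1\}$, and put $\psi=(\frac14-\rho^2)^+$. Since
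\[
\E(u)-\rho(u)^2=\sup_{v\in C}\big(2\langle u,v\rangle_{H^1}-\|v\|_{H^1}^2\big),
\]
the functional $\F=\E+\psi$ is a maximum of two convex continuous functionals on $H^1$. It is coercive, hence an energy.

The functional $\psi$ is increasing. Since $\|\cdot\|_\infty\le2\|\cdot\|_{H^1}$, it vanishes unless $\min u>0$. So $\psi$ is bi-monotone and $S$ is dominated by $T$. If $u,v$ are disjoint and nonzero, then $u$, $v$ and $u+v$ all have zeros. So $\F$ is local.

Given a finite measure $\mu$, choose $x_0$ with $\mu(\{x_0\})=0$. Then $v_n=1\wedge n|\cdot-x_0|$ tends to $1$ in $L^1(\mu)$, while $\psi(v_n)=0$ and $\psi(1)=\frac14$. Hence $\psi$ is not lower semicontinuous in $L^1(\mu)$ for any $\mu$.
\end{exmp}

\begin{exmp}[The hypotheses on $\E$]
On $\R^2$, the semigroup of $\F(x,y)=x^2+y^2$ is order preserving and dominated by that of the nonlocal form $\E(x,y)=(x-y)^2$. As $\F(1,-1)<\E(1,-1)$, the locality of $\E$ cannot be dropped from Theorem \ref{thm:main}.

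On $L^2(0,1)$, let $\E_0$ be $0$ on the $1$-Lipschitz functions and $\infty$ elsewhere. This local Dirichlet form satisfies \eqref{eq:val} but is not quasilinear. Put
\begin{align*}
\F'(u)&=\E_0(u)+(\max\{u(0),u(1)\}-1)^+,\\
\F''(u)&=\E_0(u)+(u(0)-1)^++(u(1)-1)^+ .
\end{align*}
As in Example \ref{ex:nonlocal}, both are Dirichlet forms. They are local, because the added terms vanish on $1$-Lipschitz functions with a zero. The differences $\F'-\E_0$ and $\F''-\F'$ are bi-monotone, so each semigroup dominates the next.

The pair $1+x$, $2-x$ shows that $\F'-\E_0$ is not modular and that $\F''-\F'$ is not submodular. Hence quasilinearity cannot be dropped from Theorem \ref{thm:mod} or from the last assertion of Theorem \ref{thm:main}. For local forms which are not quasilinear, \eqref{eq:val} cannot be dropped from the equivalence of (i) and (ii).
\end{exmp}

\begin{thebibliography}{KLSSW23}
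\bibitem[Ak18]{Ak} K. Akhlil. Locality and domination of semigroups. \emph{Results Math.} 73, 2018.
\bibitem[AW03]{AW} W. Arendt and M. Warma. Dirichlet and Neumann boundary conditions: What is in between? \emph{J. Evol. Equ.} 3:119--135, 2003.
\bibitem[ACD21]{ACD} S. Arora, R. Chill and J.-D. Djida. Domination of semigroups generated by regular forms. arXiv:2111.15489.
\bibitem[Ba96]{Ba} L. Barth\'elemy. Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire. \emph{Abstr. Appl. Anal.} 1:237--262, 1996.
\bibitem[Br73]{Br} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem[BDS25]{BDS} G. Brigati and L. Dello Schiavo. Non-linear Dirichlet functionals: Markovianity, locality, invariance. arXiv:2510.02942.
\bibitem[BD83]{BD} G. Buttazzo and G. Dal Maso. On Nemyckii operators and integral representation of local functionals. \emph{Rend. Mat.} (7) 3:491--509, 1983.
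\bibitem[CC23]{CC} R. Chill and B. Claus. Domination of nonlinear semigroups generated by regular, local Dirichlet forms. arXiv:2311.16341.
\bibitem[CW12]{CW} R. Chill and M. Warma. Dirichlet and Neumann boundary conditions for the $p$-Laplace operator: what is in between? \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142:975--1002, 2012. Corrigendum, ibid.\ 149, 2019.
\bibitem[CG03]{CG} F. Cipriani and G. Grillo. Nonlinear Markov semigroups, nonlinear Dirichlet forms and applications to minimal surfaces. \emph{J. Reine Angew. Math.} 562:201--235, 2003.
\bibitem[Cl23]{Cl} B. Claus. Energy spaces, Dirichlet forms and capacities in a nonlinear setting. \emph{Potential Anal.} 58:159--179, 2023.
\bibitem[DM83]{DM} G. Dal Maso. On the integral representation of certain local functionals. \emph{Ricerche Mat.} 32:85--113, 1983.
\bibitem[Fr82]{Fr} A. Frank. An algorithm for submodular functions on graphs. \emph{Ann. Discrete Math.} 16:97--120, 1982.
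\bibitem[KLSSW23]{KLSSW} M. Keller, D. Lenz, M. Schmidt, M. Schwarz and M. Wirth. Boundary representations of intermediate forms between a regular Dirichlet form and its active main part. arXiv:2301.01035.
\bibitem[Ki83]{Ki} J. Kindler. A simple proof of the Daniell--Stone representation theorem. \emph{Amer. Math. Monthly} 90:396--397, 1983.
\bibitem[LY24]{LY} L. Li and J. Ying. On domination for (non-symmetric) Dirichlet forms. arXiv:2412.08886.
\bibitem[Lo23]{Lo} L. Lov\'asz. Submodular setfunctions on sigma-algebras, version 2. arXiv:2302.04704.
\bibitem[Pe51]{Pe} B. J. Pettis. On the extension of measures. \emph{Ann. of Math.} 54:186--197, 1951.
\bibitem[Sa25]{Sa} K. Sasaya. Construction of $p$-energy measures associated with strongly local $p$-energy forms. Preprint, 2025.
\bibitem[Ya80]{Ya} J.-A. Yan. Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$. In \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math. 784, pages 220--222. Springer, 1980.
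\end{thebibliography}

\end{document}
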